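\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\e{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\title[Comparison without dilation]{Comparison without dilation for sums of
independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S_n$ be a sum of $n$ independent random variables with arbitrary laws, and
let $\tilde S_n$ be a sum of $n$ independent variables whose common law is the
average of these laws. Montgomery-Smith and Pruss bounded the tail of $\|S_n\|$
at level $\lambda$ by that of $\|\tilde S_n\|$ at level $\lambda/c$. We remove
the dilation. In a separable Banach space,
$P(S_n\in B)\le cP(\dist(\tilde S_n,B)\le c\sigma)$ for {\em every}\/ Borel set
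$B$, where $\sigma$ is the centered Rademacher average of the identically
distributed sample. In $\R^d$, if $S_n$ falls outside a convex set with
probability $p$, then $\tilde S_n$ falls outside the {\em same}\/ set with
probability at least $p/(2d\log(e/p))^{cd}$. Here $c$ is an absolute constant,
and no moments are assumed. A power of the logarithm greater than one is needed
already on the line.
\end{abstract}

\maketitle

Let $X_1,\dots,X_n$ be independent random variables in a real separable Banach
space $F$, with laws $\mu_1,\dots,\mu_n$. Let
$\tilde X=(\tilde X_1,\dots,\tilde X_n)$ consist of independent variables with
the common law $(\mu_1+\dots+\mu_n)/n$. In the language of
\cite{Pruss:Riemann}, the $X_i$ {\em regularly cover}\/ $\tilde X_1$. Write
$S_n=\sum X_i$ and $\tilde S_n=\sum\tilde X_k$. Montgomery-Smith and
Pruss~\cite{MSP} proved that
\begin{equation}\label{eq:MSP}
 P(\|S_n\|\ge\lambda)\le cP(\|\tilde S_n\|\ge\lambda/c).
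\end{equation}
Such an inequality serves to carry estimates from the identically distributed
case over to the general one. But passing from $\lambda$ to $\lambda/c$ changes
the exponent in a large deviation bound, and \eqref{eq:MSP} says nothing about
one-sided tails or self-normalized sums. Our two theorems do not have these
defects.

For a finite list $x=(x_1,\dots,x_m)$ of vectors, let $\bar x$ be its mean, and
set
\[
 \rho(x)=E\Bigl\|\sum_{k=1}^m\e_kx_k\Bigr\|,\qquad
 \sigma(x)=\inf_{a\in F}\rho(x_1-a,\dots,x_m-a),
\]
where the $\e_k$ are independent symmetric signs. If the list is random, the
expectation is over the signs only. In Hilbert space
$\sigma(x)^2\le\sum\|x_k-\bar x\|^2$, so $\sigma(\tilde X)$ plays the part of
the estimated standard error of $\tilde S_n$.

\begin{thm}\label{th:borel}
There is an absolute constant $c$ such that, for every separable Banach space
$F$, all independent $X_1,\dots,X_n$ in $F$ and every Borel set $B\subseteq F$,
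\[
 P(S_n\in B)\le c\,P\bigl(\dist(\tilde S_n,B)\le c\,\sigma(\tilde X)\bigr).
\]
\end{thm}

\begin{thm}\label{th:convex}
There is an absolute constant $c$ such that, for all independent
$X_1,\dots,X_n$ in $\R^d$ and every convex Borel set $K\subseteq\R^d$ with
$p=P(S_n\notin K)>0$,
\[
 P(S_n\notin K)\le\bigl(2d\log(e/p)\bigr)^{cd}\,P(\tilde S_n\notin K).
\]
\end{thm}

\begin{rmrk}
For indicator variables, and an interval $K$ that has integer endpoints and
contains $E[S_n]$, Theorem~\ref{th:convex} holds with the factor $1$. This is a
classical result of Hoeffding~\cite{Hoeffding}. For general laws the closest
results are \eqref{eq:MSP} and its symmetric case~\cite{Pruss:noniid}. We know
of no earlier comparison at an unchanged level that is uniform in $n$ and in the
laws, even on the line. Roos~\cite{Roos} bounds the total variation distance
between $S_n$ and $\tilde S_n$, and Han and Niles-Weed~\cite{HNW} bound the
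$\chi^2$-divergence of the shuffled sample from $\tilde X$ (see also
\cite{LH}). Those bounds depend on how far apart the $\mu_i$ are.
Kontorovich~\cite{Kontorovich} studies what the same averaging does to the
divergence between two product measures.
\end{rmrk}

\begin{rmrk}
Theorem~\ref{th:borel} gives
$P(\|S_n\|\ge\lambda)\le cP(\|\tilde S_n\|\ge\lambda-c\sigma(\tilde X))$, and
this contains \eqref{eq:MSP}. Indeed, by the Kahane and Paley--Zygmund
inequalities, $P(\sigma(\tilde X)>t)$ is at most a constant times
$P(\|\sum\e_k\tilde X_k\|>t/2)$. On conditioning on the signs, the last
probability is seen to be at most $6P(\|\tilde S_n\|>t/40)$, because
$P(\|\tilde X_1+\dots+\tilde X_j\|>s)\le3P(\|\tilde S_n\|>s/10)$ for $j\le n$
by~\cite{MS}.
\end{rmrk}

\begin{rmrk}
By Theorem~\ref{th:convex}, a bound $P(\tilde S_n\notin K)\le\alpha\le1$ implies
\[
 P(S_n\notin K)\le\alpha\bigl(2d\log(e/\alpha)\bigr)^{cd}.
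\]
Thus in fixed dimension, tail bounds for identically distributed summands,
one-sided or in any norm, pass to general summands with the same threshold and
the same exponential rate. For example, up to this factor the randomly sampled
Riemann sums of \cite{Pruss:Riemann} are no more likely to miss the integral by
a given amount than plain Monte Carlo averages are. Nonlinear statistics are
covered as well. Student's test accepts the mean $\theta$ when
\[
 |S_n-n\theta|\le a\Bigl(\sum X_i^2-S_n^2/n\Bigr)^{1/2},
\]
which is a convex condition on $\sum(X_i,X_i^2)\in\R^2$. If the test rejects
with probability at most $\alpha$ for the sample $\tilde X$, then it rejects
with probability at most $\alpha(4\log(e/\alpha))^{2c}$ for $X_1,\dots,X_n$.
\end{rmrk}

\begin{rmrk}
Let $X_i=\e_ie_i$, where $(e_i)$ is the unit vector basis of $\ell_1^n$. Then
$\|S_n\|=n$ and $\sigma(\tilde X)\le n$. On the other hand $E\|\tilde S_n\|/n$
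tends to $E|M-M'|<1$, where $M,M'$ are independent Poisson variables of mean
$1/2$. The bounded differences inequality gives
$P(\|\tilde S_n\|\ge(1-\eta)n)\le e^{-\eta n}$ for some $\eta>0$ and all large
$n$. So the constant in front of $\sigma$ in Theorem~\ref{th:borel} cannot be
made arbitrarily small, and the factor in Theorem~\ref{th:convex} must grow at
least exponentially with $d$.
\end{rmrk}

\begin{rmrk}
Even for $d=1$, the factor in Theorem~\ref{th:convex} cannot be replaced by
$c\log^{1.1}(e/p)$. Fix $k$, let $n>k$, and put $\lambda=2^k-1$. For $i\le k$
let $X_i$ equal $2^{i-1}$ with probability $\exp(-k2^{i-1})$ and $-n2^k$
otherwise. Let $X_i=0$ for $i>k$. Then $p=P(S_n\ge\lambda)=e^{-k\lambda}$. If
$N_i$ terms of $\tilde X$ are drawn from $\mu_i$, and
$W=\sum_{i\le k}N_i2^{i-1}$, then
\[
 P(\tilde S_n\ge\lambda)=E[e^{-kW};W\ge\lambda]
 \le p\bigl(P(W=\lambda)+e^{-k}\bigr).
\]
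In the limit $n\to\infty$ the variables $N_1,\dots,N_k$ are independent and
Poisson of mean $1$. If $W=\lambda$, then the carries $b_0=0$,
$b_i=(b_{i-1}+N_i-1)/2$ are non-negative integers. Let $z=1.2$. For an integer
$b\ge0$, the quantity $E[z^{2b_i};b_i\in\mathbb Z\mid b_{i-1}=b]$ equals
$z^{b-1}(\sinh z)/e$ if $b$ is even and $z^{b-1}(\cosh z)/e$ if $b$ is odd. In
both cases it is at most $0.463\,z^{2b}$. Hence $P(W=\lambda)\le0.463^k$ in the
limit. Since $0.463<2^{-1.1}$ and $\log(e/p)\le k2^k$, the assertion follows. We
do not know the best exponent.
\end{rmrk}

We turn to the proofs. The letter $C$ stands for absolute constants, which may
change from line to line, and $[n]=\{1,\dots,n\}$. We write $x_J$ for
$(x_i)_{i\in J}$. We generate $\tilde X$ by choosing independent uniform
{\em labels}\/ $I_1,\dots,I_n$ in $[n]$ and then drawing $\tilde X_k$ from
$\mu_{I_k}$. Let $N_i$ be the {\em count}\/ of the label $i$. Given
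$N=(N_1,\dots,N_n)$, the sample consists, up to order, of $N_i$ copies of each
$X_i$, all independent. All counts equal $1$ with probability
$n!/n^n\ge e^{-n}$, so
\begin{equation}\label{eq:trivial}
 P(S_n\in B)\le e^nP(\tilde S_n\in B).
\end{equation}

For Theorem~\ref{th:borel} we shall let the two samples share the variables
whose labels have count $1$. These variables locate $S_n$ to within a standard
error, and the remaining ones are handled by a change of measure. Four lemmata
are needed. The first collects standard facts; part (b) is the self-bounding
property of Rademacher averages~\cite{BLM}.

\begin{lem}\label{lem:rho}
{\rm(a)} Deleting terms from a list increases neither $\rho$ nor $\sigma$. For a
list $x$ of length $m$ and a linear functional $\xi$ of norm at most $1$, we
have $\max_k\|x_k\|\le\rho(x)$, $\sum\xi(x_k)^2\le3\rho(x)^2$, and
\begin{equation}\label{eq:center}
 \rho(x)\le2\sigma(x)+m^{-1/2}\Bigl\|\sum x_k\Bigr\|.
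\end{equation}

{\rm(b)} Let $Y$ be a list of independent variables of norm at most $r$, and let
$w=E[\rho(Y)]$. Then $\Var\rho(Y)\le rw$, and for $\eta>0$,
\begin{equation}\label{eq:lower}
 P\bigl(w\le2\rho(Y)+r/\eta\bigr)\ge1-\eta.
\end{equation}
The same holds if $Y$ consists of fixed vectors of norm at most $r$, repeated
independent Poisson numbers of times.
\end{lem}

\begin{proof}
Apart from \eqref{eq:center}, part (a) follows from the inequalities of Jensen
and Khinchin. Let $\beta=E|\sum\e_k|\le\sqrt m$. Conditioning on $\sum\e_k$
shows that $\beta\|\bar x-a\|\le\rho(x-a)$. Thus
$\rho(x)\le\rho(x-a)+\beta\|a\|\le2\rho(x-a)+\beta\|\bar x\|$, which gives
\eqref{eq:center}.

For (b), let $Z=\rho(Y)$, and let $Z_k$ be the same quantity with $Y_k$ deleted.
Then $0\le Z-Z_k\le r$. If $Y$ has length $m$, the triangle inequality gives
$(m-1)Z\le\sum Z_k$. By the Efron--Stein inequality,
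$\Var Z\le\sum E[(Z-Z_k)^2]\le rw$. Now \eqref{eq:lower} follows from
Chebyshev's inequality and $\sqrt{rw/\eta}\le w/2+r/(2\eta)$. The Poisson case
is a limit of binomial cases, since zero terms do not affect $\rho$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $n\ge20$ and $x\in F^n$, and let $J$ be a uniformly chosen subset of $[n]$
of a given size $k\ge n/4$. With probability at least $1/160$,
\[
 n\|\bar x_J-\bar x\|+\max_{i\le n}\|x_i-\bar x_J\|\le C_1\sigma(x_J),
\]
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
Assume that $\bar x=0$, and let $m=\lfloor k/2\rfloor\ge n/10$. Take a uniform
permutation $\pi$, and put $J=\pi([k])$, $H=\pi([m])$ and
\[
 \beta=E\Bigl\|\sum_{j\le m}(x_{\pi(j)}-x_{\pi(m+j)})\Bigr\|
 =E\Bigl\|\sum_{j\le m}\e_j(x_{\pi(j)}-x_{\pi(m+j)})\Bigr\|.
\]
The second expression shows that $\beta\le2E[\sigma(x_J)]\le2\sigma(x)$. Given
$\pi(1),\dots,\pi(m)$, each $x_{\pi(m+j)}$ has mean $-m\bar x_H/(n-m)$. Jensen's
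inequality, applied to the two expressions in turn, therefore yields
$mE\|\bar x_H\|\le\beta$ and $E[\rho(x_H)]\le2\beta$. It also yields
$E[\rho(x_H)]\ge(m/n)\rho(x)\ge\sigma(x)/10$. Hence
$E[\sigma(x_J)]\ge\sigma(x)/40$. As $\sigma(x_J)\le\sigma(x)$, we have
$\sigma(x_J)\ge\sigma(x)/80$ with probability at least $1/80$.

Since $\bar x_J=E[\bar x_H\mid J]$, we have
$nE\|\bar x_J\|\le10\beta\le20\sigma(x)$. So $n\|\bar x_J\|>3200\sigma(x)$ with
probability at most $1/160$. Finally,
$\|x_i-\bar x_J\|\le\max_j\|x_i-x_j\|\le2\sigma(x)$ always.
\end{proof}

The next lemma turns a relative entropy $D$ into a probability $e^{-D}/4$. It is
essential that no constant multiplies $D$.

\begin{lem}\label{lem:tilt}
Let $\kappa=\bigotimes\kappa_k$ and $\nu=\bigotimes\nu_k$ be product probability
measures on $F^m$. Suppose that $\nu$ has a bounded density $f$ with respect to
$\kappa$, and put $D=\int\log f\,d\nu$. Suppose that $\nu_k$ is carried by
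$\{\|y\|\le r\}$ and has mean $v_k$, and that $\|\sum v_k\|\le b(r+\rho(v))$,
where $b\ge1$. Then the set
\[
 G=\Bigl\{y:\ \max_k\|y_k\|\le r,\quad
 \Bigl\|\sum y_k\Bigr\|\le Cb\,(r+\rho(y))\Bigr\}
\]
satisfies $\kappa(G)\ge e^{-D}/4$.
\end{lem}

\begin{proof}
For $0\le s\le1$, let
\[
 M(s)=\int(e^D/f)^s\,d\nu=e^{sD}\int_{f>0}f^{1-s}\,d\kappa.
\]
This function is continuous, and $M\ge1$ by Jensen's inequality. The measure
$\nu'=(e^D/f)^s\nu/M(s)$ is a product probability measure, whose Hellinger
affinity with $\nu$ is $a(s)=M(s/2)/\sqrt{M(s)}$. If $a(1)\ge1/2$, take $s=1$;
then $d\nu'/d\kappa\le e^D$. Otherwise take $s$ with $a(s)=1/2$; then
$d\nu'/d\kappa\le e^D$ on $\{f\le e^D\}$, while
$\nu'(f>e^D)\le M(s/2)/M(s)\le1/2$. In either case
\[
 \kappa(G)\ge e^{-D}\bigl(\nu'(G)-1/2\bigr),
\]
and it remains to show that $\nu'(G)\ge3/4$.

Let $Y$ have law $\nu'$, and put $w=E[\rho(Y)]$ and $v_k'=E[Y_k]$. Let $f_k$ and
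$f_k'$ be the densities of the factors of $\nu$ and $\nu'$. Affinity is
multiplicative and $a(s)\ge1/2$, so
\[
 \sum_k\int\bigl(\sqrt{f_k}-\sqrt{f_k'}\bigr)^2d\kappa_k\le2\log2\le2.
\]
For a functional $\xi$ of norm at most $1$, put
$\alpha^2=\sum\int\xi^2f_k\,d\kappa_k$ and
$\beta^2=\sum\int\xi^2f_k'\,d\kappa_k$. Lemma~\ref{lem:rho} gives
$\beta^2\le3(w^2+rw)$, and the triangle inequality in $L^2$ gives
$\alpha\le\beta+\sqrt2\,r$. By the Cauchy--Schwarz inequality,
\[
 \sum_k|\xi(v_k-v_k')|\le\sqrt2\,(\alpha+\beta)\le C(r+w).
\]
Thus $\|\sum\pm(v_k-v_k')\|\le C(r+w)$ for every choice of signs. Since
$\rho(v')\le w$, we get $\rho(v)\le C(r+w)$, and then
$\|\sum v_k'\|\le Cb(r+w)$. By symmetrization,
$E\|\sum Y_k\|\le2w+\|\sum v_k'\|\le Cb(r+w)$. Markov's inequality and
\eqref{eq:lower}, each with exceptional probability $1/8$, finish the proof.
\end{proof}

For a list $v$ and a vector $N$ of counts, let $v^N$ be the list in which $v_i$
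is repeated $N_i$ times.

\begin{lem}\label{lem:counts}
Let $m\ge2$, and let $(N_1,\dots,N_m)$ be the counts of $m$ independent uniform
labels in $[m]$, conditioned on no count being $1$. Let $D_i\in\R$ and
$\|v_i\|\le r$. With probability at least $\delta$, where $\delta>0$ is
absolute, we have both
\[
 \sum(N_i-1)D_i\le0\quad\text{and}\quad
 \Bigl\|\sum(N_i-1)v_i\Bigr\|\le C\bigl(r+\rho(v^N)\bigr).
\]
\end{lem}

\begin{proof}
Let the $N_i'$ be independent Poisson variables of mean $1$ conditioned to
differ from $1$. They still have mean $1$, and $N$ has the law of $N'$ given
$\sum N_i'=m$. By the local limit theorem, this condition has probability at
least $1/(C\sqrt m)$, while a sum of $l$ of the $N_i'$ has no atom larger than
$C/\sqrt l$. Divide $[m]$ into two parts of size at least $m/3$. For either part
$H$, it follows that
\begin{equation}\label{eq:density}
 P(N_H\in\cdot\,)\le CP(N_H'\in\cdot\,).
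\end{equation}

Let $W=\sum(N_i-1)D_i$. As $\sum(N_i-1)=0$, we may assume that $\sum D_i=0$.
Exchangeability and $|N_1-1|\ge1$ give $E[W]=0$ and
\[
 E[W^2]=\frac m{m-1}E[(N_1-1)^2]\sum D_i^2\ge\sum D_i^2.
\]
Applying \eqref{eq:density} to both parts gives $E[W^4]\le C(\sum D_i^2)^2$. By
H\"older's inequality $E[W^-]=E|W|/2\ge\|W\|_2/C$, and so $P(W\le0)\ge2\delta$
for an absolute $\delta>0$.

Fix a part $H$. We can couple the $N_i'$ with independent Poisson variables
$M_i\le N_i'$ of mean $1/2$. Indeed, $P(N_i'\ge1)=(e-2)/(e-1)>1-e^{-1/2}$, and
the higher tails of $N_i'$ exceed those of a Poisson variable of mean $1$. Let
$w=E[\rho(v_H^M)]$. Splitting $M_i$ according to the signs into independent
Poisson variables $M_i^\pm$ of mean $1/4$, we find that
\[
 w=E\Bigl\|\sum_{i\in H}(M_i^+-M_i^-)v_i\Bigr\|
 \ge E\Bigl\|\sum_{i\in H}(M_i^+-\tfrac14)v_i\Bigr\|
 \ge\frac14E\Bigl\|\sum_{i\in H}(\Pi_i-1)v_i\Bigr\|,
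\]
where the $\Pi_i$ are independent and Poisson of mean $1$. Now $\Pi_i-1$ is
distributed as $N_i'-1$ times an independent indicator of mean $1-1/e$. So
Jensen's inequality gives $E\|\sum_{i\in H}(N_i'-1)v_i\|\le7w$. By Markov's
inequality and \eqref{eq:lower},
\[
 \Bigl\|\sum_{i\in H}(N_i'-1)v_i\Bigr\|
 \le\frac7\eta\Bigl(2\rho(v_H^{N'})+\frac r\eta\Bigr)
\]
except with probability $2\eta$. Transfer this to $N$ by \eqref{eq:density} and
add the two parts. For a small absolute $\eta$, the total exceptional
probability is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:borel}]
By \eqref{eq:trivial} we may assume that $n\ge20$. Take the counts $N$
independent of $X_1,\dots,X_n$, and let $J=\{i:N_i=1\}$ and $m=n-|J|$. Realize
$\tilde X$, up to order, as $X_J$ together with a list $Y$ that contains $N_i$
fresh copies of $X_i$ for each $i\notin J$. Given its size, $J$ is uniform. Also
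$E|J|=n(1-1/n)^{n-1}\ge n/e$, so $P(|J|\ge n/4)\ge1/10$.

When $|J|\ge n/4$, put $z=\bar X_J$ and $r=C_1\sigma(X_J)$. Define
\begin{align*}
 A_0&=\{|J|\ge n/4,\ \dist(nz,B)\le r\},\\
 A&=\Bigl\{\Bigl\|\sum_{i\notin J}(X_i-z)\Bigr\|\le r,\
 \|X_i-z\|\le r\text{ for all }i\notin J\Bigr\}.
\end{align*}
The sum appearing in $A$ is $S_n-nz$. Applying Lemma~\ref{lem:sub} with
$X_1,\dots,X_n$ held fixed, we obtain
\begin{equation}\label{eq:located}
 P(S_n\in B)\le1600\,P(A_0\cap A).
\end{equation}
We claim that on $A_0$,
\begin{equation}\label{eq:claim}
 P\bigl(\|\tilde S_n-nz\|\le C(r+\sigma(Y))\bigm|J,X_J\bigr)
 \ge\frac\delta4\,P(A\mid J,X_J).
\end{equation}
The event $A_0$ is determined by $J$ and $X_J$, and neither $\sigma(X_J)$ nor
$\sigma(Y)$ exceeds $\sigma(\tilde X)$. So \eqref{eq:located} and
\eqref{eq:claim} imply the theorem.

To prove the claim, fix $J$ and $X_J$, and subtract $z$ from every variable, so
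that $z=0$ and $\tilde S_n=\sum Y_k$. The case $m=0$ is trivial and $m=1$ cannot
occur. Assume that $m\ge2$ and that $q=P(A\mid J,X_J)>0$. For $i\notin J$, let
$\nu_i$ be the law of $X_i$ given $A$, let $v_i$ be its mean, and let $D_i$ be
its entropy relative to $\mu_i$. Then $d\nu_i/d\mu_i\le1/q$, the measure $\nu_i$
is carried by the ball of radius $r$, and $\|\sum v_i\|\le r$. Entropy relative
to a product measure is superadditive, so $\sum D_i\le\log(1/q)$.

The counts $(N_i)_{i\notin J}$ have the law in Lemma~\ref{lem:counts}. With
probability at least $\delta$ they therefore satisfy
\[
 \sum_{i\notin J}N_iD_i\le\log(1/q),\qquad
 \Bigl\|\sum_{i\notin J}N_iv_i\Bigr\|\le C\bigl(r+\rho(v^N)\bigr).
\]
For such counts, apply Lemma~\ref{lem:tilt} to the law of $Y$ and to
$\nu=\bigotimes\nu_i^{\otimes N_i}$. With probability at least $q/4$ we have
$\max\|Y_k\|\le r$ and $\|\sum Y_k\|\le C_2(r+\rho(Y))$, with $C_2$ absolute. If
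$m\ge4C_2^2$, then \eqref{eq:center} turns this into
$\|\sum Y_k\|\le2C_2(r+2\sigma(Y))$. Otherwise
$\|\sum Y_k\|\le mr\le4C_2^2r$. This proves \eqref{eq:claim}.
\end{proof}

Theorem~\ref{th:convex} leaves no room to move the sum, and needs a different
argument. We first treat half-lines. Lemma~\ref{lem:power} compares the two sums
at the cost of raising the probability to a fixed power, and
Lemma~\ref{lem:product} changes the measure so that this cost is paid on a
probability of only logarithmic smallness. Helly's theorem then reduces convex
sets to half-spaces. In Lemmata~\ref{lem:perm}--\ref{lem:helly}, {\em all random
variables take finitely many values.}

The following lemma is proved by the heat flow method that Carlen, Lieb and
Loss~\cite{CLL} used on the symmetric group (see also \cite{BCLM}). Their
inequality has exponent $1/2$, whereas we need an exponent close to $1$.

\begin{lem}\label{lem:perm}
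Let $0<\eta\le1/8$ and $\theta=1-4\eta$. Let $H,H'\subseteq[n]$ be disjoint and
of size at most $\eta n$, and let $\pi$ be a uniform permutation of $[n]$. If
$f\ge0$ depends only on $\pi|_H$ and $g\ge0$ only on $\pi|_{H'}$, then
\[
 E[f^\theta g^\theta]\le(E[f]E[g])^\theta.
\]
\end{lem}

\begin{proof}
We may assume that $f,g>0$. Write $f_\tau(\pi)=f(\pi\tau)$, and let $f$ and $g$
evolve under $\partial_tf=\sum_\tau(f_\tau-f)$, the sum being over all
transpositions. The set of transpositions is invariant under conjugation, so the
flow commutes with right translations. It therefore preserves the hypotheses on
$f$ and $g$. Since $f$ and $g$ converge to their means, it suffices to show that
$\partial_tE[f^\theta g^\theta]=\sum_\tau\Psi_\tau\ge0$, where
\[
 \Psi_\tau=\theta E\bigl[g^\theta f^{\theta-1}(f_\tau-f)
 +f^\theta g^{\theta-1}(g_\tau-g)\bigr].
\]
Put $W=(fg)^{\theta/2}$ and $\mathcal D_\tau=E[(W_\tau-W)^2]$. For every $\tau$,
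concavity of $t^\theta$ and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:cross}
 \Psi_\tau\ge E[g^\theta f_\tau^\theta+f^\theta g_\tau^\theta-2W^2]
 \ge2E[WW_\tau-W^2]=-\mathcal D_\tau.
\end{equation}
If $\tau$ fixes $H'$ pointwise, then $g_\tau=g$, and
\begin{equation}\label{eq:outer}
 \Psi_\tau=\frac\theta2E\bigl[g^\theta(f^{\theta-1}-f_\tau^{\theta-1})
 (f_\tau-f)\bigr]\ge\frac{2(1-\theta)}\theta\mathcal D_\tau
 \ge8\eta\mathcal D_\tau.
\end{equation}
Here we used
$(\int_a^bt^{\theta/2-1}dt)^2\le(b-a)\int_a^bt^{\theta-2}dt$. The same bound
holds if $\tau$ fixes $H$ pointwise.

The remaining transpositions are $(i\,i')$ with $i\in H$ and $i'\in H'$. For
$j\notin H\cup H'$ we have $(i\,i')=(i\,j)(i'\,j)(i\,j)$, so the triangle
inequality in $L^2$ gives
$\mathcal D_{(i\,i')}\le5(\mathcal D_{(i\,j)}+\mathcal D_{(i'\,j)})$. There are
at least $3n/4$ such $j$. Averaging over them, we get
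\[
 \sum_{i\in H,\ i'\in H'}\mathcal D_{(i\,i')}
 \le\frac{20\eta}3\sum_{i\in H\cup H',\ j\notin H\cup H'}\mathcal D_{(i\,j)}.
\]
Thus the terms \eqref{eq:outer} outweigh the terms \eqref{eq:cross} that belong
to these transpositions.
\end{proof}

\begin{lem}\label{lem:power}
Let $(X_i,T_i)$, $i\le n$, be independent vectors in $\R^2$ with
$E[e^{-T_i}]\le1$, and let $(\tilde X_k,\tilde T_k)$, $k\le n$, be independent
with the averaged law. If $\ell\ge0$ and
$P(S_n\ge\lambda,\ \sum T_i\le\ell)\ge\alpha>0$, then
\[
 P\Bigl(\tilde S_n\ge\lambda,\ \sum\tilde T_k\le\ell+64\Bigr)
 \ge\Bigl(\frac\alpha{2+\ell}\Bigr)^C.
\]
\end{lem}

\begin{proof}
By \eqref{eq:trivial} we may assume that $n\ge64$. Let $k_*$ be the least
integer with $2^{k_*}\ge n$. By repeated halving, partition $[n]$ for each
$k\le k_*$ into $2^k$ blocks, possibly empty, of size at most
$\lceil n2^{-k}\rceil\le n2^{1-k}$. In {\em model}\/ $k$, each block $H$ of the
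$k$th partition has its own independent uniform permutation $\pi_H$ of $[n]$.
Position $j\in H$ receives the label $i=\pi_H(j)$, and then an independent copy
of $(X_i,T_i)$. Model $0$ is the original sample in random order, and model
$k_*$ is the identically distributed sample. Let $q_k$ be the probability, in
model $k$, that the total sum lies in
$O=[\lambda,\infty)\times(-\infty,\ell+64]$.

We first bound $q_6$. Consider in model $0$ the sums $(S^H,T^H)$ over the $64$
blocks $H$ of the sixth partition. In model $6$ these have the same individual
laws, and are independent. Let $u=\log(128/\alpha)$. Since $E[e^{-T^H}]\le1$, we
have $P(T^H<-u)\le\alpha/128$. So with probability at least $\alpha/2$ in model
$0$, the event in the hypothesis holds and every $T^H$ lies in $[-u,\ell+63u]$.
Fixing the values of the $\lceil T^H\rceil$, we find integers $t_H$ with
$\sum t_H\le\ell+64$, and an event $A$ with
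\[
 P(A)\ge\tfrac12\alpha(\ell+64u+2)^{-64},
\]
on which $\sum S^H\ge\lambda$ and $T^H\le t_H$ for all $H$. Let $s_H$ be the
largest number with $P(S^H\ge s_H\mid A)\ge1/64$. Then
$P(S^H>s_H\mid A)<1/64$, so at some point of $A$ we have $S^H\le s_H$ for all
$H$. Hence $\sum s_H\ge\lambda$, and
\begin{equation}\label{eq:q6}
 q_6\ge\prod_HP(S^H\ge s_H,\ T^H\le t_H)\ge\Bigl(\frac{P(A)}{64}\Bigr)^{64}
 \ge\Bigl(\frac\alpha{2+\ell}\Bigr)^C.
\end{equation}

Now let $6\le k<k_*$ and $\eta=2^{-k}$. In model $k$, let $U\in\R^2$ be the sum
over the first halves of all blocks, and let $V$ be the sum over the second
halves. Let $\mathbf P$ be the law of $(U,V)$. Its law $\mathbf Q$ in model
$k+1$ is the product of the marginals of $\mathbf P$. For every rectangle
$R=\{U\in A,\ V\in A'\}$ we have
\begin{equation}\label{eq:rect}
 \mathbf P(R)\le\mathbf Q(R)^{1-4\eta}.
\end{equation}
Indeed, let $f$ and $g$ be the conditional probabilities of $U\in A$ and
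$V\in A'$ given the labels. Then $\mathbf P(R)=E[fg]\le E[(fg)^{1-4\eta}]$, and
we apply Lemma~\ref{lem:perm} to one permutation at a time.

We next partition $\{U+V\in O\}$ into rectangles $R$ with
\begin{equation}\label{eq:partition}
 \sum_R\mathbf Q(R)^{3/4}\le C_3,
\end{equation}
where $C_3\ge1$ is absolute. There are only finitely many values, so after
moving the thresholds slightly we can write this event as
$\{a_1(U)>b_1(V),\ a_2(U)>b_2(V)\}$, where $a_l(U)$ and $b_l(V)$ have no
possible value in common. Let $G_l$ be the average of their distribution
functions, and compose both $a_l$ and $b_l$ with
$t\mapsto(G_l(t-)+G_l(t))/2$. This preserves the order of the possible values,
which now lie in $(0,1)$. An interval of length $t$ that contains at least two
of them has averaged mass at most $2t$. Consequently $a_l(U)$ and $b_l(V)$ lie
in the same dyadic interval of length $2^{-j}$ with $\mathbf Q$-probability at
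most $4\cdot2^{-j}$.

We have $a_l>b_l$ exactly when some half-open dyadic interval, necessarily
unique, has $a_l$ in its right half and $b_l$ in its left half. This partitions
our event into rectangles indexed by pairs of dyadic intervals. Consider those
for which the two lengths are $2^{-j}$ and $2^{-j'}$. They satisfy
$\sum\mathbf Q(R)\le4\cdot2^{-\max(j,j')}$. Their $U$-sides are disjoint and so
are their $V$-sides, whence $\sum\mathbf Q(R)^{1/2}\le1$ by the Cauchy--Schwarz
inequality. They therefore satisfy
$\sum\mathbf Q(R)^{3/4}\le2\cdot2^{-\max(j,j')/2}$. Summing over $j,j'\ge0$
gives \eqref{eq:partition}.

By \eqref{eq:rect}, \eqref{eq:partition} and H\"older's inequality,
\[
 q_k\le\sum_R\mathbf Q(R)^{1-4\eta}\le q_{k+1}^{1-16\eta}C_3^{16\eta}.
\]
In other words, $q_k/C_3\le(q_{k+1}/C_3)^{1-2^{4-k}}$. Since
$\prod_{k\ge6}(1-2^{4-k})\ge1/2$, iteration gives $q_{k_*}\ge q_6^2/C_3$. Now
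use \eqref{eq:q6}.
\end{proof}

The {\em total correlation}\/ of a law on a product of finite sets is the sum of
the entropies of its marginals minus its own entropy. It is also the least
entropy of the law relative to a product measure, the minimum being attained at
the product of the marginals. That conditioning on random coordinates reduces
correlation is a known idea~\cite{Montanari,RT}, and Austin~\cite{Austin}
studies decompositions into measures of small total correlation. The point of
the next lemma is that for a half-line the total correlation can be brought down
to the order of $\log\log(1/p)$.

\begin{lem}\label{lem:product}
Let the $X_i$ be real, let $L\ge2$, and suppose that
$p=P(S_n\ge\lambda)\ge e^{1-L}$. There are probability densities $f_i$ with
respect to $\mu_i$ such that $\nu=\bigotimes f_i\mu_i$ satisfies
\[
 \nu\Bigl\{x:\ \sum x_i\ge\lambda,\ \prod f_i(x_i)\le L^C/p\Bigr\}\ge L^{-C}.
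\]
\end{lem}

\begin{proof}
Let $Q=P(\,\cdot\mid S_n\ge\lambda)$. If $n=1$, take for $\nu$ the law of $X_1$
under $Q$. Assume that $n\ge2$. For $J\subseteq[n]$, let $U$ and $V$ be the sums
over $J$ and $J^c$, and put
\[
 g(u)=P(U\ge u),\quad h(v)=P(V\ge v),\quad w(u)=g(u)h(\lambda-u)\le p.
\]
Under $Q$, the vectors $X_J$ and $X_{J^c}$ have densities $h(\lambda-U)/p$ and
$g(\lambda-V)/p$, and $g(\lambda-V)\ge g(U)$. So their mutual information is at
most $E_Q[\log(p/w(U))]$. Since $P(g(U)\le t)\le t$, we have
\[
 E_Q\Bigl[\frac{p\,g(U)^{1/L}}{w(U)}\Bigr]\le E[g(U)^{1/L-1}]\le L,
 \qquad E_Q\Bigl[\log\frac1{g(U)}\Bigr]\le\log\frac ep\le L.
\]
Put $\Lambda=1+\log L$. Jensen's inequality now gives
\begin{equation}\label{eq:info}
 E_Q[\log(p/w(U))]\le\Lambda.
\end{equation}

For $0\le j<n$, let $\gamma_j$ be the conditional entropy under $Q$ of one
coordinate given $j$ others, averaged over all choices of the coordinates. This
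sequence is non-increasing. Let $J$ be uniform of size $k$, where $k$ is
$\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. The conditional law of $X_{J^c}$
given $X_J$ has average total correlation
\[
 (n-k)\gamma_k-\sum_{j\ge k}\gamma_j
 \le\sum_{j<n-k}\gamma_j-\sum_{j\ge k}\gamma_j\le\Lambda,
\]
because the middle expression is the average mutual information of $X_J$ and
$X_{J^c}$.

Choose $J$ uniformly of size $\lfloor n/2\rfloor$, choose an outcome
independently according to $Q$, and let $u,v$ be the resulting values of $U,V$.
The conditional laws under $Q$ of each half given the other are
\[
 Q_1=P(X_J\in\cdot\mid U\ge\lambda-v),\qquad
 Q_2=P(X_{J^c}\in\cdot\mid V\ge\lambda-u).
\]
Their total correlations and $\log(p/w(u))$ are three non-negative random
variables of mean at most $\Lambda$. So their sum is at most $12\Lambda$ with
probability at least $3/4$. Given $J$ and $v$, the number $u$ is distributed as
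$U$ under $Q_1$, so $Q_1(U\ge u)\ge1/2$ with probability at least $1/2$. Fix
$J,u,v$ with both properties.

Let $A=\{U\ge u,\ V\ge\lambda-u\}$, so that $S_n\ge\lambda$ on $A$ and
$P(A)=w(u)\ge pe^{-12\Lambda}$. The law $Q'$ of $(X_1,\dots,X_n)$ given $A$ is
the product of $Q_1(\,\cdot\mid U\ge u)$ and $Q_2$. If a law has entropy $D$
relative to some probability measure, then by the chain rule it has relative
entropy at most $2(D+\log2)$ after conditioning on an event of probability at
least $1/2$. Hence $Q'$ has total correlation at most $\tau=24\Lambda+2$.

Let $\nu=\bigotimes f_i\mu_i$ be the product of the marginals of $Q'$, and put
$Z(x)=\nu(x)/Q'(x)=P(A)\prod f_i(x_i)$ on the support of $Q'$. Then
$E_{Q'}[Z]\le1$ and $E_{Q'}[\log(1/Z)]\le\tau$, so $E_{Q'}|\log Z|\le\tau+2$.
The set where $|\log Z|\le2\tau+4$ thus has $Q'$-measure at least $1/2$, and
$\nu$-measure at least $e^{-2\tau-4}/2\ge L^{-C}$. On it,
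$\sum x_i\ge\lambda$ and $\prod f_i(x_i)\le e^{2\tau+4}/P(A)\le L^C/p$.
\end{proof}

\begin{lem}\label{lem:line}
There is an absolute constant $C_0$ with the following property. Let the $X_i$
be real and let $L\ge2$. If $\mathcal G$ is an event determined by the labels,
with $P(\mathcal G^c)\le L^{-C_0}$, then for every $\lambda\in\R$,
\[
 P(\tilde S_n\ge\lambda,\ \mathcal G)
 \ge L^{-C_0}\bigl(P(S_n\ge\lambda)-e^{1-L}\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $p=P(S_n\ge\lambda)\ge e^{1-L}$. Take the $f_i$ from
Lemma~\ref{lem:product}. Apply Lemma~\ref{lem:power} to variables with laws
$f_i\mu_i$, with $T_i=\log f_i(X_i)$, $\alpha=L^{-C}$ and
$\ell=\log(L^C/p)\le CL$. This is allowed, since under these laws
$E[e^{-T_i}]=\mu_i(f_i>0)\le1$. For the labelled sample drawn from the laws
$f_i\mu_i$, the event
\[
 \Bigl\{\tilde S_n\ge\lambda,\ \prod_kf_{I_k}(\tilde X_k)\le e^{\ell+64}\Bigr\}
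\]
therefore has probability at least $L^{-C_4}$, with $C_4$ absolute. If
$C_0\ge C_4+1$, its intersection with $\mathcal G$ has probability at least
$L^{-C_4}/2$. But $\prod f_{I_k}(\tilde X_k)$ is the density of this labelled
sample with respect to the one drawn from the $\mu_i$. Hence
$P(\tilde S_n\ge\lambda,\ \mathcal G)\ge e^{-\ell-64}L^{-C_4}/2\ge L^{-C_0}p$
when $C_0$ is large enough.
\end{proof}

In the last two lemmata the $X_i$ take values in $\R^d$, and $K$ is non-empty,
compact and convex. For $J\subseteq[n]$, put
\[
 \Phi_J=\max_\Gamma P(S_n\in\Gamma\mid X_J),
\]
where $\Gamma$ runs over the closed half-spaces disjoint from $K$. The best
$\Gamma$ may depend on $X_J$. Let $\phi_k$ be the average of $E[\Phi_J]$ over
the sets of size $k$, and let $\phi=\max_{k\le n/10}\phi_k$.

\begin{lem}\label{lem:pinned}
There is an absolute constant $C_5$ such that if $L\ge2$ and $n\ge C_5\log L$,
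then $P(\tilde S_n\notin K)\ge L^{-C}\phi-Ce^{-L}$.
\end{lem}

\begin{proof}
We shall imitate $\tilde X$ without touching $X_J$. Choose $k\le n/10$ with
$\phi_k=\phi$, let $J$ be uniform of size $k$, and let $\Gamma=\Gamma(J,X_J)$
attain $\Phi_J$. Put $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Begin with the
list $X_1,\dots,X_n$, in which every label has count $1$. To {\em resample}\/ a
set $G$ of labels of count $1$, discard their variables, choose $|G|$
independent uniform labels from $G$, and draw a fresh variable for each. All
choices of sets and labels will be independent of the values of the variables.

First resample a uniform subset $G_1\subseteq J^c$ of size $n_1$, and call the
new sum $S'$. Let $\mathcal G$ be the event that at least $n/10$ labels of $G_1$
now have count $0$ and at least $n/10$ have count $1$. Both expected numbers are
asymptotic to $n/(2e)$. So if $C_5$ is large, the bounded differences inequality
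gives $P(\mathcal G^c)\le2e^{-n/C}\le L^{-C_0}$. On $\mathcal G$, at least
$n_2-k+n/10\ge n_2$ labels of $J^c$ have count $1$. Resample a uniform set $G_2$
of $n_2$ of these. Let $S''$ be the final sum and $N''$ the final vector of
counts.

Apply Lemma~\ref{lem:line} to the variables in $G_1$, projected on the normal of
$\Gamma$, conditionally on $J$, $G_1$ and all the other variables. This gives
$P(S'\in\Gamma,\ \mathcal G)\ge L^{-C_0}(\phi-e^{1-L})$. Apply it again to
$G_2$, conditionally on $J$, $G_1$, $G_2$, the labels of the first round, and
the variables whose labels are outside $G_2$. We obtain
\begin{equation}\label{eq:two-rounds}
 P(S''\notin K,\ \mathcal G)\ge P(S''\in\Gamma,\ \mathcal G)
 \ge L^{-2C_0}\phi-2e^{1-L}.
\end{equation}
Given all the sets and labels, the final list consists of $N_i''$ copies of each
$X_i$, all independent. So the lemma will follow from \eqref{eq:two-rounds} once
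we show that, for every vector $a$,
\begin{equation}\label{eq:counts}
 P(N''=a,\ \mathcal G)\le CP(N=a).
\end{equation}

Both sides of \eqref{eq:counts} are invariant under permutations of $a$. The
second round replaces $n_2$ entries equal to $1$ by a new vector of counts. Thus
$N''$ is a rearrangement of the count vectors of the two rounds placed side by
side. Two independent such vectors, side by side, have the law of $N$ given
$N_1+\dots+N_{n_1}=n_1$. Therefore
\[
 P(N''=a,\ \mathcal G)\le P(N=a)\,
 \frac{P(\sum_{i\in G}a_i=n_1)}{P(N_1+\dots+N_{n_1}=n_1)},
\]
where $G$ is a uniform subset of $[n]$ of size $n_1$. The denominator is the
probability that a binomial variable equals its mean, and is at least
$1/(C\sqrt n)$.

If the left side is positive, then $a$ has at least $n/10$ zeros and at least
$n/10$ ones. Form $\lceil n/10\rceil$ disjoint pairs, each of a zero and a one,
and let $b$ be the number of pairs that $G$ splits. Then $E[b]\ge n/20$. The
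splitting indicators have covariances $O(1/n)$, so $\Var b\le Cn$ and
$P(b<n/40)\le C/n$. Given everything except which member of each split pair
belongs to $G$, the sum $\sum_{i\in G}a_i$ is a constant plus a binomial
variable with parameters $b$ and $1/2$. So the numerator is at most $C/\sqrt n$,
and \eqref{eq:counts} follows.
\end{proof}

The use of lexicographic minima in the next proof is borrowed from the usual
proof of the fractional Helly theorem~\cite[Section~8.1]{Matousek}.

\begin{lem}\label{lem:helly}
If $n\ge20d$ and $L\ge2$ is an integer, then
\[
 P(S_n\notin K)\le(dL)^{Cd}(\phi+e^{-L}).
\]
\end{lem}

\begin{proof}
Partition $[n]$ into $b=20d$ blocks of size at most $2n/b$, with sums
$U_1,\dots,U_b$. For each outcome $x$ with $S_n(x)\notin K$, choose a linear
functional $\xi_x$ with $\xi_x(S_n(x))>\max_K\xi_x$. Let $\Xi\subseteq\R^d$ be
the finite set of these functionals. Put $g_j(\xi,u)=P(\xi(U_j)\ge\xi(u))$, and
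for $l=0,\dots,L$ define
\[
 K_j(l)=\conv\{\xi\in\Xi:\ g_j(\xi,U_j)\le e^{-l}\}.
\]
This random polytope depends only on $U_j$. By Carath\'eodory's theorem, each
$\xi\in K_j(l)$ is a convex combination of $d+1$ of its generators, and wherever
$\xi$ is non-negative so is one of them. Thus $g_j(\xi,U_j)\le(d+1)e^{-l}$. It
follows that for each fixed $\xi$,
\begin{equation}\label{eq:member}
 P(\xi\in K_j(l))\le(d+1)e^{-l}.
\end{equation}

For an outcome $x$ with $S_n(x)\notin K$, let $l_j$ be the largest $l\le L$ with
$g_j(\xi_x,U_j(x))\le e^{-l}$. The set $\bigcap_jK_j(l_j)$ contains $\xi_x$. Let
$\zeta$ be its lexicographically least point. Apply Helly's theorem to the
$K_j(l_j)$ together with the convex set of points that precede $\zeta$. It
yields $\Delta\subseteq[b]$ of size $d$ such that $\zeta$ is already the least
point of $\bigcap_{j\in\Delta}K_j(l_j)$. Hence $\{S_n\notin K\}$ is the union of
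events $A(\Delta,\mathbf l)$, on which $\Delta$ and
$\mathbf l=(l_1,\dots,l_b)$ take prescribed values.

Fix $\Delta$ and $\mathbf l$. Let $J$ be the union of the blocks in $\Delta$, so
that $|J|\le n/10$. Condition on a value of $X_J$ that is compatible with some
outcome $x\in A(\Delta,\mathbf l)$. This value determines $\zeta$, and on
$A(\Delta,\mathbf l)$ the point $\zeta$ lies in all the other polytopes. By
\eqref{eq:member} and independence,
\[
 P(A(\Delta,\mathbf l)\mid X_J)\le(d+1)^b\prod_{j\notin\Delta}e^{-l_j}.
\]
If $l_j=L$ for some $j\notin\Delta$, the product is at most $e^{-L}$. If not,
the half-space $\{y:\xi_x(y)\ge\xi_x(S_n(x))\}$ shows that
\[
 \Phi_J\ge\prod_{j\notin\Delta}g_j(\xi_x,U_j(x))
 \ge e^{-b}\prod_{j\notin\Delta}e^{-l_j}.
\]
In either case $P(A(\Delta,\mathbf l))\le(e(d+1))^b(E[\Phi_J]+e^{-L})$. Sum over
the at most $2^b(L+1)^b$ pairs $(\Delta,\mathbf l)$, and average over the images
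of the partition under all permutations of $[n]$. The average of $E[\Phi_J]$ is
at most $\phi$ for each $\Delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Suppose first that the $X_i$ take finitely many values. Every possible value of
$S_n$ is a possible value of $\tilde S_n$. So neither probability changes if we
replace $K$ by the convex hull of the possible values of $\tilde S_n$ that lie
in $K$. If there are none, there is nothing to prove. We may thus assume that
$K$ is non-empty and compact.

For every integer $L\ge2$ we have
\begin{equation}\label{eq:final}
 P(\tilde S_n\notin K)\ge(dL)^{-C_6d}p-C_6e^{-L},
\end{equation}
with $C_6$ absolute. This follows from Lemmata~\ref{lem:pinned}
and~\ref{lem:helly} if $n\ge\max(20d,C_5\log L)$, and from \eqref{eq:trivial}
otherwise. Take $L=\lceil C_7d^2\log(e/p)\rceil$. Since
$d\log(dL)\le2d\sqrt L\le2L/\sqrt{C_7}$, a large absolute $C_7$ makes the second
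term on the right of \eqref{eq:final} at most half of the first. Then
\[
 P(\tilde S_n\notin K)\ge\tfrac12(dL)^{-C_6d}p
 \ge\bigl(2d\log(e/p)\bigr)^{-cd}p.
\]

For general laws, replace each $\mu_i$ by the empirical measure of $M$
independent draws from it, independently for different $i$. The inequality just
proved holds for these measures. The two probabilities in it become multi-sample
$V$-statistics with bounded Borel kernels. As $M\to\infty$ with $n$ fixed, their
variances tend to zero and their means tend to $P(S_n\notin K)$ and
$P(\tilde S_n\notin K)$. Passing to the limit completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin}
T.~Austin, \emph{Multi-variate correlation and mixtures of product measures},
Kybernetika \textbf{56} (2020), 459--499.

\bibitem{BCLM}
F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey, \emph{Correlation and
Brascamp--Lieb inequalities for Markov semigroups}, Int. Math. Res. Not. (2011),
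2177--2216.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities},
Oxford University Press, 2013.

\bibitem{CLL}
E.~Carlen, E.~H. Lieb and M.~Loss, \emph{An inequality of Hadamard type for
permanents}, Methods Appl. Anal. \textbf{13} (2006), 1--17.

\bibitem{HNW}
Y.~Han and J.~Niles-Weed, \emph{Approximate independence of permutation
mixtures}, arXiv:2408.09341.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{On the distribution of the number of successes in
independent trials}, Ann. Math. Statist. \textbf{27} (1956), 713--721.

\bibitem{Kontorovich}
A.~Kontorovich, \emph{A local-to-global principle for $f$-divergence
homogenization}, arXiv:2610.31164.

\bibitem{LH}
Y.~Liang and Y.~Han, \emph{Sharp mean-field analysis of permutation mixtures and
permutation-invariant decisions}, arXiv:2509.12584.

\bibitem{Matousek}
J.~Matou\v sek, \emph{Lectures on discrete geometry}, Springer, 2002.

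\bibitem{Montanari}
A.~Montanari, \emph{Estimating random variables from random sparse
observations}, European Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{MS}
S.~J. Montgomery-Smith, \emph{Comparison of sums of independent identically
distributed random variables}, Probab. Math. Statist. \textbf{14} (1993),
281--285.

\bibitem{MSP}
S.~J. Montgomery-Smith and A.~R. Pruss, \emph{A comparison inequality for sums
of independent random variables}, J. Math. Anal. Appl. \textbf{254} (2001),
35--42.

\bibitem{Pruss:Riemann}
A.~R. Pruss, \emph{Randomly sampled Riemann sums and complete convergence in the
law of large numbers for a case without identical distribution}, Proc. Amer.
Math. Soc. \textbf{124} (1996), 919--929.

\bibitem{Pruss:noniid}
A.~R. Pruss, \emph{Comparisons between tail probabilities of sums of independent
symmetric random variables}, Ann. Inst. H. Poincar\'e Probab. Statist.
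\textbf{33} (1997), 651--671.

\bibitem{RT}
P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality
constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete
Algorithms, 2012, 373--387.

\bibitem{Roos}
B.~Roos, \emph{Closeness of convolutions of probability measures}, Bernoulli
\textbf{16} (2010), 23--50.

\end{thebibliography}

\end{document}
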